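\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Db}{{\overline D}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\res}{\operatorname{res}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\begin{document}

\begin{center}
{\LARGE\bf Lax representation for the $N=(2,2)$\\[2mm]
Nizhnik--Novikov--Veselov hierarchy\\[2mm]
and its reduction to $N=3$ KdV}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
We construct a $(2+1)$-dimensional integrable hierarchy with $N=(2,2)$ supersymmetry for one unconstrained superfield. It has two infinite series of flows, and we prove that all of them are consistent and commute. A Moutard transformation gives solutions with four arbitrary functions. The $N=(2,1)$ truncation extends the $N=3$ KdV hierarchy to two space dimensions. The known Lax operator and all flows of that hierarchy are recovered when the fields depend on $x+y$ only.

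\head{1. Introduction.}
Of the three integrable $N=2$ supersymmetric KdV equations \cite{lm}, the one with $a=1$ was the last to receive a Lax operator \cite{pop}. Krivonos, Pashnev and Popowicz \cite{kpp} extended this operator to Yung's $N=3$ KdV equation \cite{yung}. For a bosonic $N=2$ superfield $J$ and a fermionic one $g$, their hierarchy is\footnote{In \cite{kpp} the last term of $L$ has the opposite sign. The two forms are related by $g\to ig$. Our sign matches the evolution equations and the third supersymmetry as written there, see section 5.}
\begin{equation}\label{kpp}
L=\partial-KJ+KgKg,\qquad K=[D,\Db]\partial^{-1},\qquad
\partial_{t_n}L=[(L^n)_{\ge0},L],
\end{equation}
with $n$ odd. The $a=1$ hierarchy has since been included in an infinite family \cite{dg} and supplied with a bi-Hamiltonian structure \cite{ks} and with Darboux transformations \cite{yxl}. All this work is confined to one space dimension.

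The ordinary KdV hierarchy, however, is a reduction of the Nizhnik--Novikov--Veselov (NVN) hierarchy \cite{nvn}. The latter is attached to the equation $\psi_{xy}+u\psi=0$ and has one series of flows for each direction. Supersymmetric systems in two space dimensions are known too. They include the hierarchy of the super Toda lattice \cite{ls,dgs}, the $N=1$ two-component BKP hierarchy \cite{lh}, and an $N=1$ version \cite{dm} of the asymmetric NVN equation \cite{blmp}. As far as we know, none of them has been reduced to (\ref{kpp}) or to its $a=1$ limit.

In this letter we show that (\ref{kpp}) descends from an NVN hierarchy with four manifest supersymmetries, two in each direction. The general scheme, with a Manakov triple, dressing operators for both directions and Sato equations, is that of the bosonic theory \cite{man,sh}. The new points are the linear problem and the proof, for flows of every order, that the scheme is consistent for it.

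\head{2. Linear problem in $N=(2,2)$ superspace.}
Take two even coordinates $x,y$ and attach two odd coordinates to each. The covariant derivatives obey
\begin{equation}
D_\sigma^2=\nabla_\tau^2=\{D_\sigma,\nabla_\tau\}=0,\qquad
\{D_+,D_-\}=-\partial_x,\qquad \{\nabla_+,\nabla_-\}=-\partial_y,
\end{equation}
where $\sigma,\tau=\pm$, $D_-=D=\partial_\theta-\frac12\bar\theta\partial_x$ and $D_+=\Db=\partial_{\bar\theta}-\frac12\theta\partial_x$. Repeated signs are not summed. Superfields are smooth, and inequalities refer to their bodies. A tilde denotes the exchange of the two directions, $x\leftrightarrow y$, $D\leftrightarrow\nabla$, $\sigma\leftrightarrow\tau$. The operator $K=[D_-,D_+]\partial_x^{-1}$ satisfies
\begin{equation}\label{K}
K^2=1,\quad KD_\sigma=-D_\sigma K=\sigma D_\sigma,\quad
P_\sigma\equiv\tfrac12(1+\sigma K)=-D_\sigma D_{-\sigma}\partial_x^{-1}.
\end{equation}

Let $\cE_x$ be the algebra of formal operators
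\begin{equation}\label{X}
X=\sum_{k\le m}\left(a_k+b_kD_++c_kD_-+d_k[D_-,D_+]\right)\partial_x^k
\end{equation}
whose coefficients are superfields on the whole superspace, and let $\cE_y$ be its counterpart. The terms with $k\ge0$ form the differential part $X_{\ge0}$, and the others form $X_{<0}$. We write $X_0=a_0$ for the constant term, $X_{\ge1}=X_{\ge0}-X_0$ and $\res X=d_{-1}$.

The orders of $\partial_x$ and $D_\sigma$ are $1$ and $1/2$. An operator of order $\le0$ equals $X_0+(\res X)K$ up to terms of negative order. Its two \emph{symbols} $X_0\pm\res X$ are multiplicative. If they are invertible, then $X$ has an inverse of order zero. Conjugation is defined by $f^*=f$ for superfields, $D_\sigma^*=-D_\sigma$ and $(XY)^*=(-1)^{|X||Y|}Y^*X^*$. Then
\begin{equation}\label{res}
K^*=-K,\qquad \res X^*=-\res X,\qquad X_0=\res(XK).
\end{equation}
We shall often use the following consequence of (\ref{K}). A differential operator $C\in\cE_x$ without constant term has the form $C^+D_++C^-D_-$, so $CK$ is again differential and has no constant term.

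Now let $\Phi$ be a bosonic superfield with $|\Phi|<1$. We propose the linear problem
\begin{equation}\label{lp}
D_\sigma\psi_{\sigma\tau}=\nabla_\tau\psi_{\sigma\tau}=0,\qquad
\sum_{\sigma,\tau}(\sigma\tau+\Phi)\psi_{\sigma\tau}=0 .
\end{equation}
It is one algebraic relation between a chiral superfield, a twisted chiral superfield and their conjugates. Put $\psi_\tau=\psi_{+\tau}+\psi_{-\tau}$ and $\psi=\sum_\tau\psi_\tau$. Applying $D_\sigma$ and then $\nabla_\tau$ to the relation gives
\begin{equation}\label{loc}
2D_\sigma\psi_\tau=D_\sigma(1+\sigma\tau\Phi)\psi,\qquad
D_\sigma\nabla_\tau(1+\sigma\tau\Phi)\psi=0 .
\end{equation}
The role of $\partial_x\partial_y+u$ will be played by the self-adjoint operator
\begin{equation}
\cH=K\wt K+\Phi .
\end{equation}

Let $\fg$ be the Lie algebra of even $X\in\cE_x$ with $X^*=-KXK$. Let $\cG$ be the group of even $S\in\cE_x$ of order zero with $S^*KS=K$. The \emph{dressing operators} $S_\pm\in\cE_x$ and $\wt S_\pm\in\cE_y$ are defined by
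\begin{align}
S_\tau^*KS_\tau&=K,& [\nabla_\tau,S_\tau]&=0,& (K+\Phi)S_+&=(K-\Phi)S_-\equiv W,\label{dx}\\
\wt S_\sigma^*\wt K\wt S_\sigma&=\wt K,& [D_\sigma,\wt S_\sigma]&=0,& (\wt K+\Phi)\wt S_+&=(\wt K-\Phi)\wt S_-\equiv\wt W.\label{dy}
\end{align}
Their coefficients are the auxiliary fields which any NVN system requires.

These conditions put no restriction on $\Phi$. To see this, note that $Kf\in\fg$ for every bosonic $f$. Hence for $|f|<1$ the Cayley transform
$$\Theta(f)=(K-f)^{-1}(K+f)=(1-Kf)^{-1}(1+Kf)$$
lies in $\cG$, and its symbols are $\exp(\pm2\operatorname{artanh}f)$. We have to solve $S_-^{-1}\Theta(\Phi)S_+=1$. Any superfield splits into two chiral parts,
\begin{equation}\label{split}
f=-\nabla_+\nabla_-F-\nabla_-\nabla_+F,\qquad \partial_yF=f .
\end{equation}
Write in this way $\operatorname{artanh}\Phi=\omega_--\omega_+$ with $\nabla_\tau\omega_\tau=0$. Then
$$Z=\Theta(\tanh\omega_-)^{-1}\,\Theta(\Phi)\,\Theta(\tanh\omega_+)\in\cG$$
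differs from $1$ by an operator of some order $-k<0$, and $\log Z\in\fg$. Split its coefficients by (\ref{split}) and apply the projection $X\mapsto\frac12(X-KX^*K)$. This gives $\log Z=Z_--Z_+$, where $Z_\tau\in\fg$ has order $\le-k$ and commutes with $\nabla_\tau$. The operator $e^{-Z_-}Ze^{Z_+}-1$ has order $\le-2k$. Iterating, we obtain $S_\pm$ as formally convergent products. The same argument gives $\wt S_\pm$.

We denote the action of a differential operator by a dot. On $\cE_x$ we let superfields and $D_\sigma$ act by left multiplication, while $\nabla_\tau$ differentiates the coefficients. On $\cE_y$ the roles of $D$ and $\nabla$ are reversed. With these rules, (\ref{dx}) and (\ref{dy}) imply that
\begin{equation}
\Psi_{\sigma\tau}=P_\sigma S_\tau,\qquad \wt\Psi_{\sigma\tau}=\wt P_\tau\wt S_\sigma
\end{equation}
are two operator-valued solutions of (\ref{lp}). Their sums are $\Psi=S_++S_-$ and $\wt\Psi=\wt S_++\wt S_-$. The last condition in (\ref{dy}) says that $\wt S_\sigma=\frac12(1-\sigma\wt K\Phi)\wt\Psi$. In particular, $\wt\Psi$ has an inverse of order zero. Given this relation, the first condition in (\ref{dy}) is equivalent to
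\begin{equation}\label{quad}
\tfrac14\wt\Psi\wt K\wt\Psi^*=(\wt K-\Phi\wt K\Phi)^{-1}.
\end{equation}
The same holds for $\Psi$.

\head{3. Lax representation for the $N=(2,2)$ NVN hierarchy.}
For odd $n$ we introduce
\begin{equation}
L_\tau=S_\tau\partial_xS_\tau^{-1},\qquad A_\tau=(L_\tau^n)_{\ge0},\qquad
N=(W\partial_x^nW^{-1})_{\ge1}.
\end{equation}
Since $S_\tau\in\cG$, we have $L_\tau^n\in\fg$. Two properties of these operators are needed before the flows can be written.

\stat{Lemma 1}{If $X\in\fg$ and $A=X_{\ge0}$, then $A\in\fg$, and both $A$ and $KA$ are differential operators without constant term.}

The operators $XK$ and $KX$ are self-adjoint, so their residues vanish. By (\ref{res}), $A_0=0$ and $(A^*)_0=\res(X^*K)=-\res(KX)=0$. Therefore $KA=-(A^*K)^*$ is differential. Next, $KX_{<0}K$ has the same symbols as $X_{<0}$. It thus has no differential part, and its residue is $\res X$. Consequently
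$$(KA)_0=\res(KAK)=\res(KXK)-\res X=-\res X^*-\res X=0 .$$
So $KAK$ is differential and equals $(KXK)_{\ge0}=-A^*$. This proves the lemma.

\stat{Lemma 2}{The first and the last conditions in (\ref{dx}) imply
\begin{equation}\label{man}
(K+\tau\Phi)A_\tau-N(K+\tau\Phi)=-\tau\,(N\cdot\Phi).
\end{equation}}

Indeed, the left-hand side is differential by Lemma 1. It also equals
$$(W\partial_x^nW^{-1}-N)(K+\tau\Phi)-(K+\tau\Phi)(L_\tau^n)_{<0},$$
which has order $\le0$. Hence it coincides with its constant term. The operators $KA_\tau$, $\Phi A_\tau$ and $NK$ have no constant term, which leaves the right-hand side of (\ref{man}).

We now define the flow $t=t_n$ of the superfield and of the linear problem:
\begin{gather}
\partial_t\Phi=N\cdot\Phi,\label{flow}\\
\partial_t\psi_{\sigma\tau}=(P_\sigma A_\tau)\cdot\psi_\tau=B_{\sigma\tau}\cdot\psi,\qquad
B_{\sigma\tau}=\tfrac12P_\sigma A_\tau(1-\tau K\Phi).\label{lin}
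\end{gather}
Here $P_\sigma A_\tau$ and $B_{\sigma\tau}$ are differential by Lemma 1, and the two forms of (\ref{lin}) agree by (\ref{loc}). The auxiliary fields evolve according to
\begin{equation}\label{sato}
\partial_t\Psi_{\sigma\tau}=B_{\sigma\tau}\cdot\Psi-\Psi_{\sigma\tau}\partial_x^n,\qquad
\partial_t\wt\Psi_{\sigma\tau}=B_{\sigma\tau}\cdot\wt\Psi .
\end{equation}
The first of these is the Sato equation $\partial_tS_\tau=-(L_\tau^n)_{<0}S_\tau$. Exchanging the two directions gives a second series of flows, which we call $s_n$. Our main result is the following.

\stat{Theorem}{The flows $t_n$ and $s_m$, with $n$ and $m$ odd, preserve the conditions (\ref{dx}), (\ref{dy}), and any two of them commute.}

More precisely, they are commuting derivations of the differential algebra generated by $\Phi$, $(1-\Phi^2)^{-1}$ and the coefficients of the dressing operators, subject to (\ref{dx}), (\ref{dy}). They commute with $D_\sigma$ and $\nabla_\tau$, so $N=(2,2)$ supersymmetry is manifest. The proof has three steps. In the first two it is enough, by symmetry, to consider $t=t_n$.

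\medskip\noindent{\it Step 1. The linear problem is preserved.}
The right-hand side of (\ref{lin}) is annihilated by $D_\sigma$, because $D_\sigma P_\sigma=0$. It is annihilated by $\nabla_\tau$, because $[\nabla_\tau,A_\tau]=0$. By (\ref{man}) and (\ref{flow}), the variation of the algebraic relation in (\ref{lp}) is
\begin{align*}
\sum_\tau\big((\tau K+\Phi)A_\tau+\Phi_t\big)\cdot\psi_\tau
&=\sum_\tau\big(N(\tau K+\Phi)\big)\cdot\psi_\tau\\
&=N\cdot\sum_{\sigma,\tau}(\sigma\tau+\Phi)\psi_{\sigma\tau}=0 .
\end{align*}
We used $(D_\sigma K)\cdot\psi_\tau=D_\sigma\cdot(\psi_{+\tau}-\psi_{-\tau})$, which follows from (\ref{K}).

Apply this to $\wt\Psi_{\sigma\tau}$. Its variation is annihilated by $\nabla_\tau$ and so lies in $\wt P_\tau\cE_y$. Thus (\ref{sato}) does define an operator $\partial_t\wt S_\sigma$, of order $\le0$, and the last two conditions in (\ref{dy}) are preserved. The same argument applies to (\ref{dx}). The first condition in (\ref{dx}) is preserved as well, since $(L_\tau^n)_{<0}\in\fg$ by Lemma 1.

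\medskip\noindent{\it Step 2. The condition (\ref{quad}) is preserved.}
We work with operators (\ref{X}) whose coefficients belong to $\cE_y$. Residues and symbols then take values in $\cE_y$, and $\res X^*=-(\res X)^*$. The symbols of $\cH$ are $\Phi\pm\wt K$. So $\cH$ is invertible and, identically in $\Phi$,
\begin{equation}\label{green1}
\res\cH^{-1}=\tfrac12\big((\wt K+\Phi)^{-1}+(\wt K-\Phi)^{-1}\big)=(\wt K-\Phi\wt K\Phi)^{-1}.
\end{equation}

The inverse can also be expressed through the dressing operators. Since $\wt S_\sigma$ commutes with $D_\sigma$, we have $K\wt S_\sigma P_\sigma=\sigma\wt S_\sigma P_\sigma$, and therefore $\cH\wt S_\sigma P_\sigma=\sigma\wt WP_\sigma$. Summing $\wt W^{-1}(\wt K+\sigma\Phi)=\wt S_\sigma^{-1}=\wt K\wt S_\sigma^*\wt K$ over $\sigma$ gives $\wt W^{-1}=\frac12\wt K\wt\Psi^*$. Hence
\begin{equation}\label{green2}
\cH^{-1}=\sum_\sigma\sigma\wt S_\sigma P_\sigma\wt W^{-1}
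=\tfrac14\big(\wt\Psi K+\wt S_+-\wt S_-\big)\wt K\wt\Psi^* .
\end{equation}

Next we find the evolution of $\cH$. As above, $\wt KA_\tau\wt P_\tau=\tau A_\tau\wt P_\tau$. Multiplying (\ref{man}) by $\tau\wt P_\tau$ on the right and summing, we get $\cH_t=N\cH-\cH\sum_\tau A_\tau\wt P_\tau$. Substituting $\wt K=K(\cH-\Phi)$ gives $\sum_\tau A_\tau\wt P_\tau=B+Y\cH$, with the differential operators
$$B=\sum_{\sigma,\tau}B_{\sigma\tau}=\tfrac12\sum_\tau A_\tau(1-\tau K\Phi),\qquad
Y=\tfrac12\sum_\tau\tau A_\tau K .$$
The sum of (\ref{man}) over $\tau$, together with $A_\tau\in\fg$, shows that
$$N=\tfrac12\sum_\tau(K+\tau\Phi)A_\tau K=-B^* .$$
We arrive at the Manakov triple
\begin{equation}\label{triple}
\cH_t+\cH B+(B^*+\cH Y)\cH=0 ,
\end{equation}
or equivalently $\partial_t\cH^{-1}=B\cH^{-1}+(B\cH^{-1})^*+Y$.

Take the residue of the last equation. The operator $B\wt\Psi-(B\cdot\wt\Psi)$ is differential in $x$ and has no constant term. It therefore stays differential after multiplication by $K$. So (\ref{green2}) and (\ref{sato}) give
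$$\res(B\cH^{-1})=\tfrac14(B\cdot\wt\Psi)\wt K\wt\Psi^*=\tfrac14\wt\Psi_t\wt K\wt\Psi^* .$$
Using (\ref{green1}) and $\res Y=0$, we obtain
$$\partial_t(\wt K-\Phi\wt K\Phi)^{-1}=\tfrac14\big(\wt\Psi_t\wt K\wt\Psi^*+\wt\Psi\wt K\wt\Psi_t^*\big).$$
This is exactly the variation of (\ref{quad}). Thus all flows are well defined.

\medskip\noindent{\it Step 3. The flows commute.}
This follows from a uniqueness property.

\stat{Lemma 3}{Let a derivation $\delta$ satisfy $\delta\Psi_{\sigma\tau}=C_{\sigma\tau}\cdot\Psi$ and $\delta\wt\Psi_{\sigma\tau}=C_{\sigma\tau}\cdot\wt\Psi$, with the same differential operators $C_{\sigma\tau}$ in $x$ and $y$. Then $\delta=0$.}

Both $\Psi$ and $\wt\Psi$ obey the second equation in (\ref{loc}), and $1\pm\Phi$ are invertible. Any monomial containing derivatives in both directions can thus be replaced by terms of lower total order. By induction we may assume $C_{\sigma\tau}=c+C^x+C^y$. Here $c$ is a superfield, and $C^x\in\cE_x$, $C^y\in\cE_y$ are differential operators without constant term.

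The operators $\delta\Psi_{\sigma\tau}$ and $(c+C^y)\cdot\Psi$ have order $\le0$ in $\cE_x$. Hence so do $C^x\Psi$ and $C^x$, which forces $C^x=0$. The equation for $\wt\Psi$ gives $C^y=0$ in the same way. We are left with $P_\sigma\delta S_\tau=c\Psi$. It implies $P_{-\sigma}c=0$, so $c=0$. Therefore $\delta S_\tau=\delta\wt S_\sigma=0$. Finally $\delta\Phi=0$, because $K\Phi=(S_--S_+)\Psi^{-1}$. The lemma is proved.

Now take any two flows $\partial_a,\partial_b$ from either series. Let $B^a_{\sigma\tau},B^b_{\sigma\tau}$ be their operators in (\ref{lin}), with sums $B^a,B^b$. The right multiplications by powers of $\partial_x$ and $\partial_y$ in (\ref{sato}) commute with the dot action and cancel in $\delta=[\partial_a,\partial_b]$. So Lemma 3 applies with
$$C_{\sigma\tau}=\partial_aB^b_{\sigma\tau}-\partial_bB^a_{\sigma\tau}+B^b_{\sigma\tau}B^a-B^a_{\sigma\tau}B^b .$$
This completes the proof of the theorem.

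\medskip
The flows are linearly independent, since their linear parts are $\partial_x^n\Phi$ and $\partial_y^n\Phi$. Each flow changes $L_\tau$ by a commutator in $\cE_x$, and the residue of a commutator is a total derivative. Hence $\res L_\tau^n$ and, likewise, $\res\wt L_\sigma^n$ are conserved densities for the whole hierarchy.

For $n=1$ we have $A_\tau=\partial_x$, so $\partial_{t_1}=\partial_x$ and $\partial_{s_1}=\partial_y$. For $n=3$, Lemma 1 gives $A_\tau=\partial_x^3+KQ_\tau$, where $Q_\tau$ is a self-adjoint differential operator of order $\le2$ without constant term. Its general form is
$$Q_\tau=\partial_xw_\tau\partial_x+\sum_\sigma\left(D_\sigma\xi_{\sigma\tau}\partial_x-\partial_x\xi_{\sigma\tau}D_\sigma\right)+D_-v_\tau D_+-D_+v_\tau D_- ,$$
with $\nabla_\tau$-chiral $w_\tau,\xi_{\sigma\tau},v_\tau$. Writing $Q_\tau=Q+\tau Q_1$ and eliminating $N$ from (\ref{man}), we get the $N=(2,2)$ NVN equation as an identity between differential operators,
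\begin{equation}
\partial_{t_3}\Phi=[\partial_x^3,\Phi]+QK\Phi-\Phi KQ-Q_1+\Phi KQ_1K\Phi .
\end{equation}
Its constant term is the evolution equation. Its other terms are the constraints on the auxiliary superfields, the first being $w_+-w_-=6\Phi_x/(1-\Phi^2)$.

\head{4. Moutard transformation.}
With $a=(1-\Phi)/(1+\Phi)$, the algebraic relation in (\ref{lp}) reads
$$\psi_{++}+\psi_{--}=a(\psi_{+-}+\psi_{-+}).$$
This is the discrete Moutard equation of Nimmo and Schief \cite{ns} on a single square, whose vertices are the four chiralities. Their transformation can be adapted to our hierarchy.

Let $\varphi_{\sigma\tau}>0$ be bosonic superfields which solve (\ref{lp}), (\ref{lin}) and the corresponding equations for $s_n$. We claim that the superfield $\wh\Phi$ defined by
\begin{equation}\label{mout}
\frac{1+\wh\Phi}{1-\wh\Phi}=\frac{1+\Phi}{1-\Phi}\;\frac{\varphi_{++}\varphi_{--}}{\varphi_{+-}\varphi_{-+}}
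\end{equation}
again solves the equations (\ref{flow}) of both series. For the first series its dressing operators are
\begin{equation}\label{newS}
\wh S_\tau=-(K+f_\tau)^{-1}(K-f_\tau)S_\tau,\qquad
f_\tau=\frac{\varphi_{+\tau}-\varphi_{-\tau}}{\varphi_{+\tau}+\varphi_{-\tau}} .
\end{equation}
Since (\ref{mout}) is symmetric in the two directions, it suffices to treat this series.

Clearly $\wh S_\tau=-\Theta(f_\tau)^{-1}S_\tau$ obeys the first two conditions in (\ref{dx}). To check the third, put $\Omega_{\sigma\tau}=\varphi_{\sigma\tau}P_\sigma\wh S_\tau$. Then
\begin{align}
\Omega_{+\tau}-\Omega_{-\tau}&=\varphi_{+\tau}\Psi_{-\tau}-\varphi_{-\tau}\Psi_{+\tau},\label{om1}\\
\Omega_{\sigma+}-\Omega_{\sigma-}&=\varphi_{\sigma-}\Psi_{\sigma+}-\varphi_{\sigma+}\Psi_{\sigma-}.\label{om2}
\end{align}
Equation (\ref{om1}) is just (\ref{newS}). Let $E_\sigma$ be the difference of the two sides of (\ref{om2}). Then $D_\sigma E_\sigma=0$, and by (\ref{om1})
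\begin{align*}
E_+-E_-={}&(\varphi_{++}+\varphi_{--})(\Psi_{+-}+\Psi_{-+})\\
&-(\varphi_{+-}+\varphi_{-+})(\Psi_{++}+\Psi_{--})=0 .
\end{align*}
So $\partial_xE_\sigma=0$ in $\cE_x$, which proves (\ref{om2}). With $\chi=\varphi_{-+}\Psi_{+-}-\varphi_{+-}\Psi_{-+}$, the two equations give
$$\Omega_{--}-\Omega_{++}=a\chi,\qquad
\varphi_{+-}(\Omega_{-+}-\Omega_{++})+\varphi_{-+}(\Omega_{+-}-\Omega_{++})=\varphi_{++}\chi .$$
Eliminating $\chi$, we find
$$\varphi_{--}\Omega_{++}+\varphi_{++}\Omega_{--}=a(\varphi_{+-}\Omega_{-+}+\varphi_{-+}\Omega_{+-}).$$
After division by $\varphi_{++}\varphi_{--}$ this is the third condition in (\ref{dx}) for $\wh\Phi$.

For the time dependence, apply Lemma 2 to $(f_\tau,\wh S_\tau,-S_\tau)$ in place of $(\Phi,S_+,S_-)$. It provides an operator $N_\tau$ such that
$$(K+f_\tau)\wh A_\tau-N_\tau(K+f_\tau)=-N_\tau\cdot f_\tau,\quad
(K-f_\tau)A_\tau-N_\tau(K-f_\tau)=N_\tau\cdot f_\tau .$$
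Act with the second identity on $\varphi_\tau=\varphi_{+\tau}+\varphi_{-\tau}$. The term $N_\tau(K-f_\tau)$ gives zero. By (\ref{lin}), the other term gives $\partial_t(f_\tau\varphi_\tau)-f_\tau\partial_t\varphi_\tau$. Hence $\partial_tf_\tau=N_\tau\cdot f_\tau$. Differentiating (\ref{newS}) and using both identities, we obtain $\partial_t\wh S_\tau=\wh A_\tau\wh S_\tau-\wh S_\tau\partial_x^n$. The derivative of the third condition in (\ref{dx}) now becomes $(\wh\Phi_t-\wh N\cdot\wh\Phi)\wh\Psi=0$, by Lemma 2. This proves the claim.

As an example, start from $\Phi=0$, $S_\tau=\wt S_\sigma=1$ and $\varphi_{\sigma\tau}=F_\sigma+G_\tau$. Here $F_\sigma$ is $D_\sigma$-chiral and depends only on the coordinates and times of the $x$ direction, with $\partial_{t_n}F_\sigma=\partial_x^nF_\sigma$. The superfields $G_\tau$ have the same properties in the $y$ direction. The result is the cross-ratio
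\begin{equation}\label{cross}
\frac{1+\wh\Phi}{1-\wh\Phi}=\frac{(F_++G_+)(F_-+G_-)}{(F_++G_-)(F_-+G_+)},
\end{equation}
a solution of all flows containing four arbitrary chiral functions.

\head{5. Reductions of the hierarchy.}
We now descend from $N=(2,2)$ to the systems mentioned in the introduction.

\medskip\noindent{1. The $N=(2,1)$ case.}

Choose the odd coordinates $\eta,\zeta$ of the $y$ direction so that
$$\nabla_\tau=\tfrac12(\cD_\zeta+\tau\cD),\quad \cD=\partial_\eta+\eta\partial_y,\quad
\cD_\zeta=\partial_\zeta-\zeta\partial_y,\quad \wt K=\cD_\zeta\cD\,\partial_y^{-1}.$$
The reflection $\zeta\to-\zeta$ sends $\nabla_\tau$ to $-\nabla_{-\tau}$ and $\wt K$ to $-\wt K$. Combined with $\Phi\to-\Phi$ and $S_\tau\to S_{-\tau}$, it is a symmetry of (\ref{dx}), (\ref{dy}) and of all flows. The hierarchy therefore restricts to its fixed points, for which
\begin{equation}
\Phi=\zeta\Gamma,\qquad S_\tau=S-\tau\zeta[\cD,S].
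\end{equation}
Here $S$ and the fermionic superfield $\Gamma$ do not depend on $\zeta$. The construction of section 2 respects the reflection, so $\Gamma$ is arbitrary. The last condition in (\ref{dx}) becomes $[\cD,S]=K\Gamma S$. With $L=S\partial_xS^{-1}$, the first series of flows takes the Lax form
\begin{equation}\label{M}
\cM\equiv\cD-K\Gamma=S\cD S^{-1},\qquad [L,\cM]=0,\qquad
\partial_{t_n}\cM=[(L^n)_{\ge0},\cM].
\end{equation}

Let us compute the flow $s=s_3$ of the second series. The operators $\wt S_\sigma$ and $\wt A_\sigma$ are invariant under the reflection, so they restrict to $\zeta$-independent superfields. On these superfields $\wt K+\sigma\Phi$ acts as $-\zeta(\cD-\sigma\Gamma)$. The residue of $\wt S_\sigma$ is proportional to $\zeta$. Hence the restriction of $\wt S_\sigma$ is $\pm1$ up to negative order, and that of $\wt A_\sigma$ is $\partial_y^3$ up to order $3/2$.

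By Lemma 1 the latter restriction has the form $C_\sigma\cD$. Self-adjointness of $\wt K\wt A_\sigma$ means that $C_\sigma^*=-C_\sigma$. Thus
$$C_\sigma=\partial_y^2\cD+\partial_y\rho_\sigma+\rho_\sigma\partial_y+\cD h_\sigma+h_\sigma\cD,\qquad D_\sigma\rho_\sigma=D_\sigma h_\sigma=0 .$$
The $y$ version of (\ref{man}) restricts to
$$(\cD-\sigma\Gamma)C_\sigma\cD=N_1(\cD-\sigma\Gamma)+\sigma\Gamma_s,$$
where $N_1$ does not depend on $\sigma$. Write $C_\sigma=C+\sigma C_1$, and similarly for $\rho_\sigma$ and $h_\sigma$. Eliminating $N_1$ gives the operator identity
$$\Gamma_s=\cD C_1\cD-\Gamma C\cD+\cD C\Gamma-\Gamma C_1\Gamma .$$
Put $j=\cD\cdot\Gamma$. The coefficients of $\partial_y^2$ and $\partial_y\cD$ give $\rho_1=\frac32\Gamma_y$ and $h_1=2\Gamma\rho-\frac32j_y$. Those of $\partial_y$ and $\cD$ then vanish identically. The constant term is
$$\Gamma_s=\Gamma_{yyy}+2(\cD\rho+h)\Gamma_y+(\cD\rho+h)_y\Gamma-2\rho j_y+(\cD h-\rho_y)j+3\Gamma jj_y .$$
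In terms of $R=\frac23\rho$ and $U=\frac13(\cD\rho+h)$ we obtain the $N=(2,1)$ NVN equation
\begin{equation}\label{n21}
\begin{gathered}
\Gamma_s=\Gamma_{yyy}-3(Rj)_y+3\Gamma jj_y+6U\Gamma_y+3U_y\Gamma+3(\cD U)j,\\
D_\sigma(R+\sigma\Gamma_y)=0,\qquad D_\sigma(U+\sigma\Gamma R)=0\qquad(\sigma=\pm).
\end{gathered}
\end{equation}
The constraints are the local form of $R=K\Gamma_y$ and $U=K(\Gamma R)$. Taking $G_\tau=G-\tau\zeta\cD G$ in (\ref{cross}) gives the solution $\Gamma=\cD\log\big((F_-+G)/(F_++G)\big)$.

\medskip\noindent{2. The $N=3$ KdV case.}

Suppose in addition that all superfields depend on $x$ and $y$ through $z=x+y$ only. The flows preserve this condition. Dressing operators of this kind exist, since the primitive in (\ref{split}) can be taken in $z$. Now
$$L-\partial_x=-S_xS^{-1}=-S_yS^{-1}=\cM^2-\partial_y ,$$
so that
\begin{equation}
L=\partial-Kj+K\Gamma K\Gamma .
\end{equation}
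For $\Gamma=g+\eta J$ and $\eta=0$ this is the operator (\ref{kpp}), and the flows $t_n$ are its Lax flows. The conserved densities of section 3 become those of \cite{kpp}. The third supersymmetry $\delta g=\varepsilon J$, $\delta J=\varepsilon g'$, which is hidden in (\ref{kpp}), is the supertranslation of $\eta$. In particular, it holds for every flow. A Lax operator appears as the square of an odd one also in the reduction of the super Toda lattice \cite{dgs}.

The two series merge under this reduction: $\partial_{s_n}=\partial_{t_n}$. Indeed, $\Lambda=\partial_x-\partial_y$ now acts on $\Psi_{\sigma\tau}$ as right multiplication by $\partial_x$, and on $\wt\Psi_{\sigma\tau}$ as right multiplication by $-\partial_y$. For odd $n$, therefore, $\partial_{t_n}-\partial_{s_n}$ acts on both solutions by the same formula
$$\delta\psi_{\sigma\tau}=(B_{\sigma\tau}-\wt B_{\sigma\tau})\cdot\psi-\Lambda^n\cdot\psi_{\sigma\tau}.$$
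By the case $n=1$ of (\ref{lin}), the last term is also a differential operator acting on $\psi$. So Lemma 3 applies.

The result can be compared directly with Yung's equation. The constraints in (\ref{n21}) now have the local solution $R=[D,\Db]\Gamma$, $U=2D\Gamma\,\Db\Gamma+\Gamma\Gamma'$, where the prime is $\partial_z$. With it, the two components of (\ref{n21}) are
\begin{align*}
g_s={}&g'''-3(J[D,\Db]g)'+3J^2g'-6J(DJ\,\Db g+\Db J\,Dg)\\
&+12g'Dg\,\Db g+6g(Dg\,\Db g)',\\
J_s={}&\big(J''-3J[D,\Db]J+J^3-3g'[D,\Db]g+12J\,Dg\,\Db g\\
&-6DJ\,g\,\Db g-6\Db J\,g\,Dg\big)' .
\end{align*}
These are equations (2) of \cite{kpp}, with $t=-s$.

\medskip\noindent{3. The $N=(2,0)$ case.}

Return to (\ref{n21}) and put $\Gamma=\eta J$, $R=\eta r$, $U=0$. This gives
\begin{equation}
J_s=J_{yyy}-3(Jr)_y+3J^2J_y,\qquad D_\sigma(r+\sigma J_y)=0 ,
\end{equation}
a two-dimensional extension of the $N=2$ $a=1$ KdV equation. For $J=\theta\bar\theta u$ it becomes $u_s=u_{yyy}+6(u\,\partial_x^{-1}u_y)_y$. This is the asymmetric NVN equation \cite{blmp}, which justifies the name of the hierarchy.

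\head{6. Conclusion.}
We have constructed the $N=(2,2)$ supersymmetric NVN hierarchy, proved that all its flows commute, and found its Moutard transformation. The $N=3$ KdV hierarchy is its one-dimensional $N=(2,1)$ reduction. This origin explains why Yung's equation does not respect the $SO(3)$ symmetry of the $N=3$ superconformal algebra: two of its supersymmetries come from the $x$ direction and the third from the $y$ direction.

Our arguments are algebraic, and we have not studied the Hamiltonian structure or the Cauchy problem of the two-dimensional equations. It also remains open whether the multicomponent operators of \cite{kpp} admit a similar extension.

\end{document}
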